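\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\ki}{\mathcal I}
\newcommand{\ko}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\gN}{\mathfrak N}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\coker}{coker}
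\newcommand{\HHom}{\mathcal Hom}
\newcommand{\EEnd}{\mathcal End}
\newcommand{\RG}{\mathrm R\Gamma}
\begin{document}

\title{Singular points of coherent sheaves on multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet proved that a coherent sheaf on a primitive multiple curve is quasi locally free outside a finite set, and he described the remaining stalks for torsion free sheaves on double curves. We study these singular points in every multiplicity and for every coherent sheaf. To each stalk we attach a finite set of integer vectors; for a torsion free stalk it is the set of lattice points of an explicit polytope. These sets determine exactly the complete types of the deformations that preserve the generic type. We deduce a necessary and sufficient condition for a sheaf to be a limit of quasi locally free sheaves of its own generic type, and normal forms for the torsion free singularities that remain after deformation. For torsion free modules we also let the type vary, and decide when a module deforms to quasi free modules of any prescribed type. This contains a conjecture of Dr\'ezet. The main tool is Saito's strictness theorem, applied to spaces of flags of subsheaves on $\P^1$.
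\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Primitive multiple curves go back to B\u anic\u a and Forster \cite{BF}, and the theory of coherent sheaves on them to Dr\'ezet \cite{D1}. His structure theorem says that every coherent sheaf is \emph{quasi locally free} outside finitely many points, which we call its \emph{singular points}. In multiplicity $2$ he also classified the torsion free stalks at these points.

On an integral curve with planar singularities, every torsion free sheaf is a limit of vector bundles (Rego \cite{Re}). On a multiple curve some singular points disappear under deformation and others persist. Chen and Kass \cite{CK}, for double curves, and Savarese \cite{S}, in higher multiplicity, constructed deformations that simplify the singular points of certain generically invertible sheaves. For double curves, Savarese and Viviani \cite[Theorem A]{SV} stratified the torsion free sheaves of any rank by their complete type, and decided when the closure of one stratum meets another. For nilpotent Higgs sheaves, Bozec \cite{Bo}, following \cite{Sc,MS}, proved that the closures of the corresponding strata are the components of the global nilpotent cone.

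The aim of this paper is to decide which of these closures contain a \emph{given} sheaf. We do so for all strata with the same generic type as the sheaf, with no hypothesis on the curve, the multiplicity or the sheaf. We then solve the local problem of deforming to quasi free modules when the type may change.

\subsection{Invariants of singular points}\label{intro1}\

\textbf{Generic type.} Let $C_n$ be a primitive multiple curve of multiplicity $n$ over $\C$. Its reduced curve $C$ is smooth, irreducible and projective. Let $\ki$ be the ideal of $C$, let $C_i$ be defined by $\ki^i$, and put $L=\ki/\ki^2$. The completed local ring at $P\in C$ is
\[A=O[z]/(z^n),\qquad O=\C[[x]],\]
and we put $A_i=A/(z^i)$. A \emph{module} is a finitely generated $A$-module, and $\ke_P$ denotes the completed stalk of a coherent sheaf $\ke$. A module is \emph{quasi free} if it is a direct sum of modules $A_i$. A sheaf is \emph{quasi locally free} if all its stalks are quasi free. For a module $M$ put
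\[G_i(M)=z^{i-1}M/z^iM,\qquad \Gamma_i(M)=\ker\big(z:G_i(M)\to G_{i+1}(M)\big).\]
Let $m_i$ be the $O$-rank of $\Gamma_i(M)$, and $e_i(M)$ the length of its torsion. The sequence $m=(m_1,\dots,m_n)$ is the \emph{generic type}: $M$ becomes isomorphic to $\bigoplus m_iA_i$ when $x$ is inverted. We put
\[J=\{i\in[1,n]\ ;\ m_i=0\}.\]
The \emph{complete type} of a sheaf $\ke$ (cf.\ \cite{D2}) amounts to its generic type together with the generalized degrees $d(\ke)=(\Deg\ki^i\ke)_{0\le i<n}$.

\smallskip
\textbf{Compatible filtrations.} A filtration $M=F_0\supset\dots\supset F_n=0$ by submodules is \emph{compatible} if $zF_{i-1}\subset F_i$ and $F_i/z^iM$ has finite length $\beta_i$, for all $i$. The vector $\beta=(\beta_1,\dots,\beta_{n-1})$ is its \emph{defect}. Such vectors are always extended by $\beta_0=\beta_n=\beta_{n+1}=0$. Let $B(M)$ be the finite set of all defects. For $i\in J$ put
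\[e_i(M,\beta)=e_i(M)+\beta_{i-1}-2\beta_i+\beta_{i+1}.\]
We call $\beta\in\N^{n-1}$ \emph{admissible} if $e_i(M,\beta)\ge0$ for all $i\in J$. Let $B^+(M)$ be the set of admissible elements of $B(M)$.

For $M$ torsion free we identify $B(M)$ with the set of lattice points of a polytope given by explicit inequalities (Proposition \ref{polytope}). The polytope is a point exactly when $M$ is quasi free. For $n=2$ it is a segment, whose length is the index defined in \cite{D1}.

\subsection{Deformations of sheaves}

Our main result is proved in Section \ref{secmain}.

\begin{thmA}
Let $\ke$ be a coherent sheaf on $C_n$ and let $\beta\in\Z^{n-1}$. Then $\ke$ is a limit of sheaves $\ke'$ of the same generic type with $d(\ke')=d(\ke)+\beta$ if and only if
\[\beta=\sum_{P\in C}\beta_P\quad\text{with}\quad \beta_P\in B^+(\ke_P)\ \text{ for every }P.\]
\end{thmA}

Let $0\le b<j<a\le n$, and let $x'\in A$ be such that $(x',z)$ is the maximal ideal. The module
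\[N_{a,b,j}=(A_a\oplus A_b)+A\cdot\tfrac1{x'}(z^{a-j},1)\ \subset\ (A_a\oplus A_b)[1/x']\]
is called \emph{elementary}. For $n=2$ the only one is the maximal ideal, up to isomorphism.

\begin{thmB}
1. A coherent sheaf $\ke$ on $C_n$ is a limit of quasi locally free sheaves of the same generic type if and only if, for every $P$, there is $\beta_P\in B(\ke_P)$ with $e_i(\ke_P,\beta_P)=0$ for all $i\in J$.

2. If $\ke$ is torsion free, the sheaves $\ke'$ of Theorem A can be chosen so that each singular stalk is the direct sum of a quasi free module and one module $N_{a,b,j}$, with $m_k=0$ for $b<k<a$.
\end{thmB}

The criterion cannot be expressed through $m$ and the numbers $e_i$ alone (Example \ref{ex}). Stability and semistability are open conditions, so both theorems apply in the moduli spaces of stable or semistable sheaves.

\subsection{Deformations of modules}

For a type $m$ put $\rho_i=\sum_{k>i}(k-i)m_k$; this is the $O$-rank of $z^iM$. In Section \ref{sectype} we remove the restriction on the type in the local problem. The deformed module is required to be quasi free at \emph{all} nearby points, so a singular point may not simply move away.

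\begin{thmC}
Let $M$ be a torsion free module of generic type $m$, and let $m'$ be any type, with associated numbers $\rho'_i$. Then $M$ deforms to quasi free modules of type $m'$ if and only if
\begin{enumerate}
\item[(i)] $\rho_0=\rho'_0$, and $\rho_i\le\rho'_i$ for all $i$;
\item[(ii)] there is $\beta\in B(M)$ such that $e_i(M,\beta)=0$ whenever $0<i<n$, $m'_i=0$ and $\rho_i=\rho'_i$.
\end{enumerate}
\end{thmC}

The indices in (ii) automatically lie in $J$. If $M$ is quasi free, (ii) holds with $\beta=0$, and we obtain Conjecture 5.3.1 of \cite{D1}. That special case also follows from Gerstenhaber's description of nilpotent orbit closures \cite{Ge}.

We do not treat \emph{global} deformations that change the generic type. They are not governed by the stalks, as \cite[7.2.3]{D1} shows already for rank $2$ bundles on $C$. They cannot occur if $\ke$ is generically of the form $a\ko_{C_n}\oplus\ko_{C_k}$, since the $\rho_i$ are then maximal. For these sheaves Theorem A lists all the complete types to which $\ke$ deforms.

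\subsection{Method}

The problem is first shown to be local. We may then place the module on a convenient curve, and we choose the multiple zero section in the cotangent bundle of $\P^1$. There the sheaves with a compatible filtration of given degrees are the critical covectors of a projective morphism, as in Laumon's work \cite{L2}. We choose the global degrees so that the canonical bundle of the source has a section not vanishing at the given filtration. Hodge theory then puts our sheaf on a Lagrangian family of critical covectors. This realizes the prescribed $\beta_k$ for all $k\notin J$. The remaining indices are handled by making singular points collide.

\section{Preliminaries}

\subsection{Canonical filtrations and limits}

Write $M[z^i]$ for the kernel of $z^i$. The torsion of $M$ is its largest submodule of finite length. There are canonical isomorphisms
\begin{equation}\label{gamma}
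\Gamma_i(M)\simeq\frac{M[z]\cap z^{i-1}M}{M[z]\cap z^iM}\simeq\frac{M[z^i]}{M[z^{i-1}]+zM[z^{i+1}]}.
\end{equation}
Hence $\Gamma_i(M[z^j])=\Gamma_i(M)$ for $i<j$, and $\Gamma_i(M/M[z^j])=\Gamma_{i+j}(M)$. Put
\[Q_k(M)=\ker\big(z:M/z^kM\to M/z^{k+1}M\big)=M[z]/(M[z]\cap z^kM).\]
Then $Q_k$ is an iterated extension of $\Gamma_1,\dots,\Gamma_k$, and $G_k$ is an iterated extension of $\Gamma_k,\dots,\Gamma_n$. By \cite[5.1.3]{D1}, $M$ is quasi free if and only if all $G_k$ are free over $O$, that is, all $e_k(M)$ vanish. We use the same notation for sheaves, with $\Gamma_i=\ker(G_i\to G_{i+1}\otimes L^{-1})$. The generalized rank $R=\rho_0$ and the generalized degree are additive, and constant in flat families \cite[4.3]{D1}.

A sheaf $\ke$ is a \emph{limit} of sheaves of a constructible set $Z$ if it lies in the closure of $Z$ in the stack of coherent sheaves. Equivalently, there is a flat family over $\C[[t]]$ with special fibre $\ke$ and generic point in $Z$.

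\subsection{Nilpotent Higgs sheaves and Quot schemes}

We use the following two known results.

\begin{theorem}[\cite{Sc,MS}; see {\cite[2.2]{Bo}}]\label{strata}
Let $C_n$ be $n$ times the zero section in the cotangent bundle of a curve $C$ of genus $g$. If it is nonempty, the stack of coherent sheaves on $C_n$ of a given complete type, with $R>0$, is irreducible of dimension $(g-1)R^2$. The morphism $\ke\mapsto(\Gamma_k(\ke))_k$, from this stack to the product of the stacks of coherent sheaves on $C$ of the corresponding ranks and degrees, is a composition of vector bundle stacks. In particular it is smooth and surjective, with irreducible fibres.
\end{theorem}

\begin{theorem}[\cite{EL}]\label{quot}
The Quot scheme of quotients of $\C[[x,z]]^r$ of a given finite length is irreducible.
\end{theorem}

\subsection{Critical covectors}

Let $f:X\to Y$ be a projective morphism of smooth connected quasi-projective varieties. A covector $\xi\in T_y^*Y$ is \emph{critical at} $q\in f^{-1}(y)$ if it vanishes on the image of $T_qX$. Let $\operatorname{Crit}(f)\subset T^*Y$ be the set of covectors that are critical at some point.

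\begin{lemma}\label{hodge}
Suppose that $\xi$ is critical at $q$, and that $\omega_X$ has a global section not vanishing at $q$. Then $\xi$ lies on an irreducible subvariety of $\operatorname{Crit}(f)$ of dimension $\dim Y$.
\end{lemma}

\begin{proof}
Let $p:X\times_YT^*Y\to T^*Y$ be the projection. The pullback of $\Omega^1_X$ has a tautological section $\theta$, and $p$ maps its zero locus onto $\operatorname{Crit}(f)$. Let $\mathcal K=(\Omega_X^\bullet,\theta\wedge)$ be the Koszul complex, with $\omega_X$ in degree $0$. It is exact where $\theta\ne0$.

The complex $\mathrm Rp_*\mathcal K$ is the associated graded of the filtered $\mathcal D$-module direct image $f_+\omega_X$ (Laumon \cite{L1}). This direct image is strict, by Saito \cite[5.3.1]{Sa}. Hence $R^0p_*\mathcal K$ is the associated graded of the holonomic module $\mathcal H^0f_+\omega_X$ for a good filtration (see also \cite{PS1}). Its support is therefore empty or of pure dimension $\dim Y$, and it is contained in $\operatorname{Crit}(f)$.

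The given section defines a morphism of complexes $\ko\to\mathcal K$. Since $\theta$ vanishes at $(q,\xi)$, evaluation at this point defines a morphism from $\mathcal K$ to the skyscraper sheaf with fibre $\omega_X|_q$. The composite $\ko_{T^*Y}\to R^0p_*\mathcal K\to\C_\xi$ is nonzero, so $\xi$ is in the support.
\end{proof}

The idea of producing nonzero classes in such direct images from sections of the canonical bundle comes from Popa and Schnell \cite{PS2}.

\section{Invariants of modules}

\subsection{Compatible filtrations}

If the kernel and cokernel of a map have finite length, its \emph{index} is $\len\ker-\len\coker$.

\begin{lemma}\label{index}
Let $F$ be a compatible filtration of $M$ with defect $\beta$, and let $i\in J$.

1. The map $z:F_{i-1}/F_i\to F_i/F_{i+1}$ has index $e_i(M,\beta)$.

2. If $i<n$, replacing $\beta_i$ by $\beta_i+e_i(M,\beta)$ gives an element of $B(M)$.
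\end{lemma}

\begin{proof}
The two-term complex in 1 is quasi-isomorphic to
\[F_i\to F_{i-1}\oplus F_{i+1}\to F_i,\qquad u\mapsto(u,zu),\quad (v,v')\mapsto zv-v'.\]
For the filtration $(z^kM)$ the index is $e_i(M)$. The corresponding three-term complex is a subcomplex of this one, and the quotient has terms of lengths $\beta_i$, $\beta_{i-1}+\beta_{i+1}$, $\beta_i$. This proves 1.

Now fix all terms except $F_i$. Then $F_i$ can be any submodule between $F^-=zF_{i-1}+F_{i+1}$ and $F^+=F_{i-1}\cap z^{-1}F_{i+1}$. For $F_i=F^-$ the map in 1 is onto, with kernel $F^+/F^-$ of finite length $l$. The possible indices are therefore $l,l-2,\dots,-l$. This set is symmetric about $0$, which proves 2.
\end{proof}

Compatible filtrations of a sheaf are defined in the same way, and can be chosen independently at each point. Their defects form the set $B(\ke)=\sum_PB(\ke_P)$. Thus part 2 also holds for sheaves, with $e_i(\ke)=\sum_Pe_i(\ke_P)$.

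\subsection{The polytope of a torsion free module}\label{secpol}

Let $M$ be torsion free, $K=\C((x))$ and $V=M\otimes_OK$. Choose a Jordan basis of $V$, made of chains $u,zu,\dots,z^{k-1}u$, and let $M^0$ be its $O$-span. For a finitely generated $O$-submodule $N\subset V$ put $N^0=M^0\cap KN$ and
\[\deg N=\len\big(N/(N\cap N^0)\big)-\len\big(N^0/(N\cap N^0)\big).\]
The \emph{degree vector} $y\in\Z^n$ of a compatible filtration is given by $y_i=\deg F_{i-1}-\deg F_i$. If $\lambda$ is the degree vector of $(z^iM)$, then
\begin{equation}\label{ybeta}
y_i=\lambda_i+\beta_{i-1}-\beta_i,\qquad\text{and}\qquad e_i(M,\beta)=y_i-y_{i+1}\ \text{ for } i\in J,\ i<n.
\end{equation}
The second formula is proved as in Lemma \ref{index}, by comparing $F$ with $(x^cz^kM^0)_k$ for $c\gg0$. So the operation of Lemma \ref{index}, 2, exchanges $y_i$ and $y_{i+1}$.

For $U\subset[1,n]$ let $V_U$ be spanned by the last $\#(U\cap[1,k])$ vectors of each chain of length $k$. Put $f_M(U)=\deg(M\cap V_U)$ and $y(U)=\sum_{i\in U}y_i$. The $V_U$ are the generic fibres of the canonical subsheaves of \cite{Sc,Bo}. The polytope below is an analogue of the polytopes of submodules studied in \cite{BKT}.

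\begin{proposition}\label{polytope}
The degree vectors of the compatible filtrations of $M$ are exactly the $y\in\Z^n$ such that $y(U)\le f_M(U)$ for all $U$, with equality for $U=[1,n]$.
\end{proposition}

\begin{proof}
Let $i<j$ be outside $U$. Then $z$ maps $V_{U\cup\{i,j\}}/V_{U\cup\{i\}}$ isomorphically onto $V_{U\cup\{j\}}/V_U$. It respects the bases, and it sends the lattice induced by $M$ into the lattice induced by $M$. Thus
\[f_M(U\cup\{i,j\})-f_M(U\cup\{i\})\le f_M(U\cup\{j\})-f_M(U),\]
that is, $f_M$ is submodular.

We use induction on $n$, the case $n=1$ being trivial. For $U\subset[2,n]$, the $V_U$ are the analogous subspaces of $zV$, with indices shifted, and $V_{U\cup\{1\}}=z^{-1}V_U$. If $zM\subset F\subset M\cap zV$, the isomorphism $V/V_{U\cup\{1\}}\simeq zV/V_U$ gives
\begin{equation}\label{star}
\deg F-f_F(U)=\deg M-f_M(U\cup\{1\})+\len\frac{F}{zM+(F\cap V_U)}.
\end{equation}
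For a compatible filtration take $F=F_1$. By induction $y(U)\le f_F(U)\le f_M(U)$, and then \eqref{star} gives $y(U\cup\{1\})\le f_M(U\cup\{1\})$.

Conversely, let $y$ satisfy the conditions. Choose $F$ minimal between $zM$ and $M\cap zV$ such that $y(U)\le f_F(U)$ for all $U\subset[2,n]$; these inequalities hold for $M\cap zV$. By submodularity there is a largest $U_0$ for which equality holds. We have $F=zM+(F\cap V_{U_0})$, since otherwise a submodule of colength one containing the right side would still satisfy the inequalities. By \eqref{star},
\[\deg F-y(U_0)=\deg M-f_M(U_0\cup\{1\})\le y([2,n])-y(U_0).\]
Hence $\deg F=y([2,n])$. Take $F_1=F$ and apply the induction hypothesis.
\end{proof}

\subsection{Elementary modules}

A module $M$ is \emph{mild} if $\sum_ie_i(M)\le1$, and $M/z^kM$ is torsion free for every $k\notin J$. In that case $e_k(M)=0$ for $k\notin J$, and all defects of $M$ are supported on $J$. A sheaf is mild if all its stalks are.

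\begin{proposition}\label{elem}
A mild torsion free module is either quasi free, or the direct sum of a quasi free module and a module $N_{a,b,j}$ with $m_k=0$ for $b<k<a$.
\end{proposition}

\begin{proof}
We may assume $e_j(M)=1$ for some $j\in J$. Let $a>j$ be minimal with $m_a>0$; it exists because $z^{j-1}M$ is nonzero and torsion free. Let $b<j$ be maximal with $m_b>0$, or $b=0$ if there is no such index.

Using \eqref{gamma}, lift an $O$-basis of $\Gamma_k$ to $M[z^k]$ for each $k\ne j$, and lift a generator of $\Gamma_j$ to $w\in M[z^j]$. With $F=\bigoplus m_kA_k$, we obtain a $\C[z]$-linear map $F\oplus\C[z]/(z^j)\to M$. It is bijective on all $\Gamma_k$, hence bijective. Write $xw=g(z)w+v$ with $v\in F[z^j]$. Here $g(0)=0$, since $x$ kills $\Gamma_j$. With $x'=x-g(z)$ we have $M=F+A\cdot v/x'$.

Let $k\notin J$ and $l=\min(j,k)$. If $z^{l-1}v\in x'u+z^kF$ with $u\in F$, then $z^{l-1}w-u$ is a nonzero torsion element of $M/z^kM$. Hence $z^{l-1}v\notin x'F+z^kF$.

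Write $v=z^{a-j}v_1+v_2$, where $v_1$ lies in the summands $A_k$ with $k\ge a$ and satisfies $z^av_1=0$, and $v_2$ lies in the summands with $k\le b$. The condition for $k=a$ says that $v_1$ has an invertible coordinate on a summand $A_a$. If $b>0$, the condition for $k=b$ says that $v_2$ has an invertible coordinate on a summand $A_b$. Replacing the generators of these summands by $v_1$ and $v_2$ gives the result.
\end{proof}

\section{Deformations of modules and of sheaves}

\subsection{The defect of a deformation}

A \emph{deformation} of $M$ is a finitely generated $A[[t]]$-module $\bM$ without $t$-torsion, together with an isomorphism $\bM/t\bM\simeq M$. Put
\[\bF_i=\bM\cap z^i\bM[1/t],\qquad F_i=\bF_i/t\bF_i\subset M,\qquad T_i=\bF_i/z^i\bM.\]
We call $F$ the \emph{limit filtration}. The module $T_i$ is the $t$-torsion of $\bM/z^i\bM$, and $T_i/tT_i=F_i/z^iM$.

We say that $\bM$ has \emph{constant type} if all $T_i$ have finite length. This means that $\bM[1/t]$ has the same generic type as $M$. The limit filtration is then compatible, and we denote its defect by $\beta(\bM)$. The kernel and cokernel of $t$ on $T_i$ have the same length, so the snake lemma gives
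\begin{equation}\label{kerdef}
\beta_i(\bM)=\len\coker\big(\bM[z^i]\to M[z^i]\big).
\end{equation}
Let $\Delta(M)$ be the set of all $\beta(\bM)$, for $\bM$ of constant type.

\begin{lemma}\label{necessary}
Let $\bM$ be any deformation. If $z:F_{i-1}/F_i\to F_i/F_{i+1}$ has kernel and cokernel of finite length, its index is $\dim_{\C((t))}\Gamma_i(\bM[1/t])$. In particular $\Delta(M)\subset B^+(M)$.
\end{lemma}

\begin{proof}
The terms of the complex $\bF_{i-1}/\bF_i\to\bF_i/\bF_{i+1}$ have no $t$-torsion, and its reduction modulo $t$ has cohomology of finite length. Its own cohomology is therefore finite over $\C[[t]]$, and the Euler characteristics modulo $t$ and over $\C((t))$ agree. After inverting $t$ the map is onto, with kernel $\Gamma_i(\bM[1/t])$. The last assertion now follows from Lemma \ref{index}.
\end{proof}

\subsection{From modules to sheaves}

\begin{proposition}\label{glue}
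Let $\ke$ be a coherent sheaf on $C_n$.

1. Let $\bE$ be a flat family over $\C[[t]]$ with special fibre $\ke$, whose generic fibre has the same generic type. Then the completed stalks $\bE_P$ have constant type, and the generic fibre has degrees $d(\ke)+\sum_P\beta(\bE_P)$. For $i\in J$, the divisor of its torsion sheaf $\Gamma_i$ specializes to $\sum_Pe_i(\ke_P,\beta(\bE_P))\,P$.

2. Suppose that deformations $\bM_P$ of $\ke_P$ of constant type are given at finitely many points. Then there is such a family with $\bE_P=\bM_P$ at these points, and with $\bE_P$ trivial elsewhere.
\end{proposition}

\begin{proof}
The quotient of $\bE/\ki^i\bE$ by its $t$-torsion is flat over $\C[[t]]$, so its generalized rank and degree are constant. Together with Lemmas \ref{index} and \ref{necessary}, this gives 1.

For 2, let $W=\bM_P\otimes_{O[[t]]}K[[t]]$. Each $W/z^iW$ is free over the discrete valuation ring $K[[t]]$, because $T_i$ is killed by a power of $x$. Lifting bases of the free modules $\Gamma_i(W)$ gives a Jordan basis of $W$. Hence there is a $z$-linear isomorphism $W\simeq(\ke_P\otimes_OK)[[t]]$ equal to the identity modulo $t$. By formal gluing \cite[Tag 05ES]{St}, we can glue the $\bM_P/t^k\bM_P$ to the trivial deformation of $\ke$ on the complement of the given points, compatibly for all $k$. Grothendieck's existence theorem gives $\bE$.
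\end{proof}

Theorem A thus follows once we know that $\Delta(M)=B^+(M)$.

\subsection{Two reductions}

\begin{lemma}\label{parabolic}
Let $M$ be torsion free and $0<j<n$. Regard $M'=M[z^j]$ as an $A_j$-module and $M''=M/M'$ as an $A_{n-j}$-module. If $\beta'\in\Delta(M')$ and $\beta''\in\Delta(M'')$, then $(\beta',0,\beta'')\in\Delta(M)$.
\end{lemma}

\begin{proof}
In a suitable $O$-basis, $z$ is block triangular. Deform the two diagonal blocks as prescribed and keep the remaining block fixed. This gives a deformation $\bM$, which is an extension of $\bM''$ by $\bM'$.

For $i\le j$ let $S_i=\bM'[z^i]$, and for $i\ge j$ let $S_i$ be the inverse image of $\bM''[z^{i-j}]$. Then $S_i$ is saturated in $\bM$, is contained in $\bM[z^i]$, and has the rank of $M[z^i]$. By semicontinuity the rank of $\bM[z^i]$ is no larger, so $S_i=\bM[z^i]$. Hence $\bM$ has constant type, and \eqref{kerdef} gives its defect.
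\end{proof}

\begin{lemma}\label{syzygy}
Let $0\to N\to A^a\to M\to0$ be exact. Then $\Gamma_i(M)\simeq\Gamma_{n-i}(N)$ for $0<i<n$. The reversal $(\beta_i)\mapsto(\beta_{n-i})$ maps $B^+(M)$ into $B^+(N)$, and $\Delta(N)$ into $\Delta(M)$.
\end{lemma}

\begin{proof}
Put $H_i(M)=M[z^{n-i}]/z^iM$. There are maps $\iota:H_i\to H_{i-1}$, induced by inclusion, and $z:H_i\to H_{i+1}$. For $0<i<n$, $\Gamma_i$ is the intersection of their kernels in $H_i$. Compatible filtrations correspond to families of finite length submodules of the $H_i$ that are stable under $\iota$ and $z$.

If $\tilde u\in A^a$ lifts $u$, then $u\mapsto z^{n-i}\tilde u$ defines an isomorphism $H_i(M)\simeq H_{n-i}(N)$. These isomorphisms exchange $\iota$ and $z$. This proves the assertions on $\Gamma_i$ and $B^+$.

Let $\mathbf N$ be a deformation of $N$. It is free over $O[[t]]$, and
\[\Hom_{A[[t]]}(\mathbf N,A[[t]])\simeq\Hom_{O[[t]]}(\mathbf N,O[[t]]).\]
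So $N\to A^a$ lifts to $\mathbf N\to A[[t]]^a$. This map is injective and its cokernel $\bM$ is a deformation of $M$. As before $H_i(\bM)\simeq H_{n-i}(\mathbf N)$. Since $T_i$ is also the $t$-torsion of $H_i$, the last assertion follows.
\end{proof}

\section{Sheaves on a multiple line}

In this section $C=\P^1$, and $C_n$ is $n$ times the zero section of the cotangent bundle, so $L=\ko(2)$. A sheaf on $C_n$ is a coherent sheaf $E$ on $\P^1$ with a Higgs field $\phi:E\to E\otimes\omega$ such that $\phi^n=0$. We fix a generic type $m$ with $R>0$, and write $\gN(d)$ for the stack of sheaves with this generic type and degrees $d$. If it is nonempty, it is irreducible of dimension $-R^2$.

Let $M$ be a module of generic type $m$, with a Jordan basis of $M\otimes_OK$. For integers $t_1\le\dots\le t_n$ put $\ke^0=\bigoplus_km_k\ko_{C_k}(t_k\infty)$. Replacing its stalk at $0$ by $M$ gives a sheaf $\ke(M)$ that is quasi locally free outside $0$. By Proposition \ref{glue}, for any choice of the $t_k$,
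\begin{equation}\label{model}
\beta\in\Delta(M)\iff\ke(M)\in\overline{\gN\big(d(\ke(M))+\beta\big)}.
\end{equation}

\subsection{General sheaves}

For $\tau\in\N^n$ let $\gN(d,\tau)\subset\gN(d)$ be the locus where $e_k(\ke_0)=\tau_k$ for all $k$.

\begin{lemma}\label{general}
If $\gN(d,\tau)$ is nonempty, it is irreducible of codimension $\sum_k(m_k+1)\tau_k$ in $\gN(d)$. Suppose also that $\tau$ is supported on $J$. Then a general $\ke\in\gN(d,\tau)$ has the following properties.

1. We have $\sum_ie_i(\ke_P)\le1$ for every $P\ne0$.

2. For $k\notin J$, the modules $G_k(\ke_0)$ and $Q_k(\ke_0)$ are torsion free.

3. If $k\notin J$ and $\tau$ is supported on one side of $k$, then $\ke/\ki^k\ke$ is torsion free.

In particular, taking $\tau=0$, a general sheaf of $\gN(d)$ is mild.
\end{lemma}

\begin{proof}
Consider the sheaves on $\P^1$ of rank $m_k$ and given degree whose torsion at $0$ has length $\tau_k$. Each is canonically an extension of a sheaf without torsion at $0$ by a sheaf of length $\tau_k$ supported at $0$. The latter sheaves form an irreducible stack of dimension $-\tau_k$, namely nilpotent matrices modulo conjugation. The extensions form a vector bundle stack of relative dimension $-m_k\tau_k$. So this locus is irreducible of codimension $(m_k+1)\tau_k$, and the first assertion follows from Theorem \ref{strata}. Property 1 follows in the same way: outside $0$, a general $\Gamma_k$ of positive rank is locally free, and the general torsion sheaves $\Gamma_i$ consist of distinct simple points.

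On $\gN(d)$ the sheaves $\ke/\ki^k\ke$ form flat families. So do $G_k$ and $Q_k$, which are kernels of surjections of flat families. Properties 2 and 3 are therefore open, and one example of each suffices.

Fix $k\notin J$. For $i_1\le\dots\le i_s<k$ consider the ideal
\[(z^{k-i_1},xz^{k-i_2},\dots,x^{s-1}z^{k-i_s},x^s)\subset A_k,\]
and for $i_1\ge\dots\ge i_s>k$ the quotient
\[A/(z^{i_1},xz^{i_2},\dots,x^{s-1}z^{i_s},x^sz^k).\]
In both cases the module agrees with $A_k$ after inverting $x$, and its quotient by $z^k$ is torsion free. For $i\ne k$, the length of its $\Gamma_i$ is the number of occurrences of $i$ in the list.

Start with a sum of twisted sheaves $\ko_{C_l}$ of type $m$, and modify one summand $\ko_{C_k}$ by these modules. At $0$ use the list given by $\tau$. At other points use lists with one element, so as to obtain the required total lengths of the $\Gamma_i$, $i\in J$. The twists can be chosen to give the required degrees of the $\Gamma_l$, $l\notin J$. This is an example for 3.

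For 2 use the same construction, but supply some of the indices $i$ at $0$ by additional direct summands $A_i/(x)$. For $G_k$ do this with the indices $i<k$, since then $G_k(A_i/(x))=0$. For $Q_k$ do it with the indices $i>k$, since then $Q_k(A_i/(x))=0$.
\end{proof}

\subsection{Flags of subsheaves}

\begin{proposition}\label{lagrangian}
Let $M$ be torsion free with $m_n>0$, and let $\beta\in B(M)$. Then there is $\beta'\in\Delta(M)$ such that $\beta-\beta'$ is nonnegative and supported on $J$.
\end{proposition}

\begin{proof}
By Lemma \ref{index} and \eqref{ybeta}, a sequence of exchanges turns $\beta$ into some $\beta^*\in B(M)$ whose degree vector satisfies
\begin{equation}\label{anti}
y_i\le y_{i+1}\qquad(i\in J).
\end{equation}
Fix a filtration with defect $\beta^*$. It defines a compatible filtration $(\kf_i)$ of $\ke=\ke(M)=(E,\phi)$. As a bundle on $\P^1$, $\kf_i$ has rank $\rho_i$; let $\delta_i$ be its degree. The integers $t_k$ will be chosen in Step 3.

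\emph{Step 1: the space of flags.} Choose a smooth morphism from a smooth connected affine variety $Y$ to the stack of vector bundles on $\P^1$, and a point of $Y$ above $E$. Let $f:X\to Y$ be the relative Quot scheme of flags of subsheaves with ranks $\rho_i$ and degrees $\delta_i$. It is projective over $Y$. Let $q\in X$ be our flag; we keep only the connected component of $q$.

Deformations of a chain $\kf_{n-1}\subset\dots\subset\kf_0$ are governed by the complex
\[\mathcal C=\Big[\bigoplus_{i=0}^{n-1}\EEnd(\kf_i)\longrightarrow\bigoplus_{i=1}^{n-1}\HHom(\kf_i,\kf_{i-1})\Big]\]
in degrees $0$ and $1$. Its differential is generically onto, so $\mathbb H^2(\mathcal C)=0$ and $X$ is smooth.

A covector on $Y$ is critical at a flag exactly when it comes from a Higgs field $\psi\in H^1(\EEnd\,\kf_0)^*$ that annihilates the image of $\mathbb H^1(\mathcal C)$. By Serre duality, this means that $(\psi,0,\dots,0)$ is the image, under the dual differential, of a family of maps $\kf_{i-1}\to\kf_i\otimes\omega$. That is,
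\[\psi(\kf_{i-1})\subset\kf_i\otimes\omega\qquad(1\le i\le n).\]
In particular $\phi$ is critical at $q$.

\emph{Step 2: the canonical bundle.} We write $\operatorname{Pic}X$ additively, and $\RG$ for the derived direct image along $\P^1$. For a bundle $F$ on $\P^1\times X$ of rank $\rho$ and relative degree $\delta$, put
\[u=F|_{\infty\times X},\qquad v=\RG(F(-1)),\qquad a=\det u,\qquad c=\det v.\]
In $K$-theory $F=u+hv$, where $h=[\ko_{\infty\times X}]$ satisfies $h^2=0$ and $h^*=-h$. For two such bundles we get $\RG(F^*\otimes F')=u^*u'+u^*v'-v^*u'$. Since $v$ has rank $\delta$,
\[\det\RG(F^*\otimes F')=\rho c'+\rho'c+(\rho-\delta)a'-(\rho'+\delta')a.\]
Up to a pullback from $Y$, $\omega_X$ is $\det\RG(\mathcal C)$. Apply the formula to the universal flag, and shrink $Y$ so that the pullbacks become trivial. As $\rho_{i-1}-2\rho_i+\rho_{i+1}=m_i$, we obtain
\[\omega_X=\sum_{i=1}^{n-1}(-m_ic_i+\epsilon_ia_i),\qquad
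\epsilon_i=\delta_{i-1}-2\delta_i+\delta_{i+1}+\rho_{i-1}-\rho_{i+1}.\]
On $\P^1$ we have $\ki^i\ke^0=\bigoplus_{k>i}\bigoplus_{j=i}^{k-1}m_k\ko(t_k+2j)$. It follows that
\[\epsilon_i=m_i(t_i+2i-1)+y_i-y_{i+1}.\]

\emph{Step 3: a section of $\omega_X$.} At $q$, the sheaf $\kf_i$ is a subbundle of $E$ near $\infty$. After shrinking $Y$, a Pl\"ucker coordinate gives a section of $-a_i$ not vanishing at $q$.

There is an integer $l$, independent of the $t_k$, such that $\kf_i\supset(\ki^i\ke^0)(-l\cdot0)$ for all $i$. Put $s_i=l-t_{i+1}$. Then $H^1(\kf_i(s_i-1))=0$ at $q$. Let $\chi=h^0(\kf_i(s_i-1))$. Choose $\chi$ linear forms on fibres of $E(s_i-1)$ that give an isomorphism $H^0(\kf_i(s_i-1))\simeq\C^\chi$, and extend them over $Y$. They define a morphism $\RG(\kf_i(s_i-1))\to\ko_X^\chi$ on the whole of $X$. Its cone is locally a map between bundles of equal rank, in degrees $-1$ and $0$, and is acyclic at $q$. The determinant of this map is a section of $-c_i-s_ia_i$ not vanishing at $q$. Finally,
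\[\omega_X=\sum_im_i(-c_i-s_ia_i)+\sum_i\big(m_i(t_{i+1}-t_i-l-2i+1)+y_{i+1}-y_i\big)(-a_i).\]
The coefficients are nonnegative: for $i\in J$ by \eqref{anti}, and for $i\notin J$ once $t_{i+1}-t_i$ is large enough. We fix the $t_k$ accordingly. Then $\omega_X$ has a section not vanishing at $q$.

\emph{Step 4: conclusion.} By Lemma \ref{hodge}, $\phi$ lies on an irreducible $\Lambda\subset\operatorname{Crit}(f)$ of dimension $\dim Y$. Every Higgs field $\psi\in\Lambda$ satisfies $\operatorname{rk}\psi^i\le\rho_i$, with equality near $\phi$. So a dense open subset of $\Lambda$ maps to one stratum $\gN(d(\ke)+\beta')$. The inverse image of this stratum in $T^*Y$ has pure dimension $\dim Y$, because the stratum and the stack of vector bundles both have dimension $-R^2$. Hence $\Lambda$ dominates the stratum.

By \eqref{model}, $\beta'\in\Delta(M)$. Moreover a general sheaf $\ke'$ of the stratum has a compatible filtration with defect $\beta^*-\beta'$. Since $e_i(\ke')=e_i(M,\beta')$ for $i\in J$, we can undo the initial exchanges on $\ke'$, and we find $\beta-\beta'\in B(\ke')$. As $\ke'$ is mild, this vector is nonnegative and supported on $J$.
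\end{proof}

\subsection{Collision of singular points}

\begin{proposition}\label{collision}
Let $M$ be torsion free with $m_n>0$, let $\ke=\ke(M)$, and let $I=[p,q-1]$ be a maximal interval of $J$. For every $\beta'\in\Delta(M)$ there is $\beta''\in\Delta(M)$ with the following properties.

1. The vector $\beta'-\beta''$ is nonnegative, is supported on $I$, and vanishes at $p$ and $q-1$.

2. The sheaf $\ke$ is a limit of torsion free sheaves of $\gN(d(\ke)+\beta'')$ whose $\Gamma_i$, for $i\in I$, are all supported at $0$.
\end{proposition}

\begin{proof}
Put $l_i=e_i(M,\beta')$ and $l=\sum_{i\in I}l_i$. The divisors of the $\Gamma_i$ define a morphism from $\gN(d(\ke)+\beta')$ to the $l$-dimensional projective variety $\prod_{i\in I}\operatorname{Sym}^{l_i}\P^1$. The closure of its graph contains a point $(\ke,D)$. By Proposition \ref{glue}, $D$ is supported at $0$.

Let $Z$ be an irreducible component, through $\ke$, of the fibre of this closure over $D$. Then $\dim Z\ge-R^2-l$. Near $\ke$, the sheaves of $Z$ are torsion free and, by semicontinuity, of generic type $m$. So a dense open subset of $Z$ lies in some $\gN(d(\ke)+\beta'',\tau)$. Thus $\beta''\in\Delta(M)$, and Lemma \ref{general} gives
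\begin{equation}\label{ineq1}
\sum_k(m_k+1)\tau_k\le l.
\end{equation}

Let $\ke'$ be in this open subset. Choose an arc with special point $(\ke',D)$ and generic point in the graph, and let $\gamma_P$ be its local defects. Then $\sum_P\gamma_P=\beta'-\beta''$. Write $M'$ for the stalk of $\ke'$ at $0$, $F$ for its limit filtration, and $\gamma$ for the defect at $0$. By Proposition \ref{glue},
\begin{equation}\label{sum}
l=\sum_{i\in I}e_i(M',\gamma)=\sum_{i\in I}\tau_i+(\gamma_{p-1}-\gamma_p)+(\gamma_q-\gamma_{q-1}).
\end{equation}
Put $S_i=F_i/z^iM'$. The kernel of $z:S_{p-1}\to S_p$ lies in $Q_{p-1}(M')$, and the kernel of the natural map $S_q\to S_{q-1}$ lies in $G_q(M')$. Hence
\begin{equation}\label{ineq2}
l\le\sum_{i\in I}\tau_i+\len\tors Q_{p-1}(M')+\len\tors G_q(M')\le\sum_k\tau_k.
\end{equation}
Comparing with \eqref{ineq1}, we see that $\tau$ is supported on $J$, that $l=\sum_k\tau_k$, and that $Z$ contains a dense open subset of $\gN(d(\ke)+\beta'',\tau)$.

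We may therefore take $\ke'$ general in that locus. By Lemma \ref{general}, 2, both torsion terms in \eqref{ineq2} vanish, so $\tau$ is supported on $I$. By Lemma \ref{general}, 3, every $\gamma_P$ is then supported on $J$.

Let $[a,b]$ be a maximal interval in the support of some $\gamma_P$. Summing the admissibility inequalities over it gives
\[\sum_{i=a}^be_i(\ke'_P)\ge\gamma_{P,a}+\gamma_{P,b}\ge2.\]
By Lemma \ref{general}, 1, this forces $P=0$, and then $[a,b]\subset I$. Hence $\beta'-\beta''=\gamma$ is supported on $I$, and \eqref{sum} gives $\gamma_p=\gamma_{q-1}=0$. Finally, for $P\ne0$ and $i\in I$, the number $e_i(\ke'_P)$ is the multiplicity at $P$ of the $i$-th divisor of $D$, which is zero.
\end{proof}

\section{Deformations with constant generic type}\label{secmain}

\subsection{Generically free modules}

\begin{proposition}\label{free}
Let $M$ be torsion free of generic type $(0,\dots,0,r)$, with $r>0$. Then every admissible $\beta\in\N^{n-1}$ belongs to $\Delta(M)$.
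\end{proposition}

\begin{proof}
Let $\lambda$ be as in \ref{secpol}, so that $\lambda_i-\lambda_{i+1}=e_i(M)$. Define $y$ from $\beta$ by \eqref{ybeta}. Admissibility means $y_1\ge\dots\ge y_n$. We use induction on $n$, and then on $\sum\beta_i$. The case $n=1$ is trivial.

\emph{Step 1.} If some $\beta_j$ with $0<j<n$ vanishes, we conclude by \eqref{gamma}, Lemma \ref{parabolic} and the induction on $n$. So assume that all these $\beta_j$ are positive. Then
\begin{equation}\label{squeeze}
\lambda_1-1\ge y_1\ge y_n\ge\lambda_n+1.
\end{equation}

\emph{Step 2.} For $0\le i\le n$ put
\[\alpha_i=\max\Big(0,\sum_{j\le i}(\lambda_j-\lambda_1+1)\Big),\qquad
\alpha^*_i=\max\Big(0,\sum_{j>i}(\lambda_n+1-\lambda_j)\Big).\]
If $\gamma$ is admissible and $\gamma_1\ge1$, all entries of its vector $y$ are at most $\lambda_1-1$, so $\gamma\ge\alpha$. In particular $\beta\ge\alpha$ and $\alpha_n=0$. The vector $\alpha$ is admissible, as the maximum of two sequences that satisfy the admissibility inequalities. It is thus the least admissible vector with positive first entry. In the same way $\alpha^*$ is the least admissible vector with positive entry at $n-1$.

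It is enough to show that $\alpha$ or $\alpha^*$ lies in $\Delta(M)$. Indeed, suppose $\alpha\in\Delta(M)$, and apply Proposition \ref{collision} to $\beta'=\alpha$. By minimality $\beta''=\alpha$. So $\ke(M)$ is a limit of torsion free sheaves $\ke'$ with degrees $d(\ke(M))+\alpha$ and $e_i(\ke'_0)=e_i(M,\alpha)$. By induction $\beta-\alpha\in\Delta(\ke'_0)$. Thus these sheaves, and hence $\ke(M)$, lie in the closure of $\gN(d(\ke(M))+\beta)$. The argument for $\alpha^*$ is the same.

\emph{Step 3.} We claim that if $\sum_j(\lambda_1-\lambda_j)=n$, then $\Delta(M)$ contains a vector $\gamma$ with $e_i(M,\gamma)=0$ for all $i<n$.

Choose an $O$-linear map $\pi:M\to O^r$ that is bijective on $M[z]$. The $A$-linear map $M\to A^r$, $u\mapsto\sum_iz^{n-1-i}\pi(z^iu)$, is bijective on the kernels of $z$, hence injective. By \eqref{gamma}, $z^{j-1}$ embeds $M[z^j]/M[z^{j-1}]$ in $M[z]$ with colength $\lambda_1-\lambda_j$. So $A^r/M$ has length $n$.

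All quotients of $\C[[x,z]]^r$ of length $n$ are killed by $x^n$ and $z^n$. Those that are free over $\C[z]/(z^n)$ form a nonempty open set. By Theorem \ref{quot} there is an arc through $A^r/M$ with generic point in this set. The kernel $\bM\subset A[[t]]^r$ is a deformation of $M$ of constant type. The isomorphisms in the proof of Lemma \ref{syzygy} give $\Gamma_i(\bM[1/t])=0$ for $i<n$. This proves the claim.

\emph{Step 4.} Let $n\ge3$. If $\alpha_{n-1}=0$ or $\alpha_1^*=0$, Steps 1 and 2 finish the proof. Otherwise
\[\sum_{j=2}^{n-1}(\lambda_1-\lambda_j)\le n-2,\qquad\sum_{j=2}^{n-1}(\lambda_j-\lambda_n)\le n-2.\]
Adding gives $\lambda_1-\lambda_n\le2$. By \eqref{squeeze}, all these inequalities are equalities and $y$ is constant. Thus $\sum_j(\lambda_1-\lambda_j)=n$, and $e_i(M,\beta)=0$ for all $i<n$. These equations determine $\beta$, so Step 3 gives $\beta\in\Delta(M)$.

Let $n=2$. Then $\alpha=1$ and $e_1(M)\ge2$. By the theory of elementary divisors (cf.\ \cite[6.5.5]{D1}), $M$ has a direct summand $(x,z)\oplus(x,z)$, or a direct summand $(x^k,z)$ with $k\ge2$. Step 3 applies to the first. For the second, let $z$ act on $O[[t]]^2$ by
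\[x^{k-2}\begin{pmatrix}-tx&x^2\\-t^2&tx\end{pmatrix}.\]
The kernel is generated by $(x,t)$, so the defect is $1$ by \eqref{kerdef}.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{local}
For every module $M$ we have $\Delta(M)=B^+(M)$.
\end{theorem}

\begin{proof}
One inclusion is Lemma \ref{necessary}. For the other, Lemma \ref{syzygy} with $a$ large allows us to assume that $M$ is torsion free and $m_n>0$.

Let $\beta\in B^+(M)$. By Proposition \ref{lagrangian} there is $\beta'\in\Delta(M)$ with $\beta-\beta'$ nonnegative and supported on $J$. Let $I=[p,q-1]$ be a maximal interval of $J$. We show that $\Delta(M)$ contains the vector equal to $\beta$ on $I$ and to $\beta'$ elsewhere. Treating the maximal intervals one after another then proves the theorem.

Let $\beta''$ be given by Proposition \ref{collision}, let $\ke'$ be one of the sheaves in its part 2, and put $M'=\ke'_0$. Let $\kappa\ge0$ be equal to $\beta-\beta''$ on $I$ and to $0$ elsewhere. The vector we want is $\beta''+\kappa$. It agrees with $\beta$ on $[p-1,q]$, so
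\[e_i(M',\kappa)=e_i(M,\beta)\ge0\qquad(i\in I).\]
The module $M'[z^q]/M'[z^{p-1}]$ is torsion free and generically free over $A_{q-p+1}$. By \eqref{gamma}, its invariants $e_1,\dots,e_{q-p}$ are the $e_i(M')$, $i\in I$. Proposition \ref{free} and Lemma \ref{parabolic} give $\kappa\in\Delta(M')$. Hence the sheaves $\ke'$, and therefore $\ke(M)$, lie in the closure of $\gN(d(\ke(M))+\beta''+\kappa)$. We conclude by \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Theorem A follows from Theorem \ref{local} and Proposition \ref{glue}.

For Theorem B we may assume $R>0$. Indeed, if $R=0$, both conditions in part 1 mean $\ke=0$, by Lemma \ref{index}, and part 2 is trivial.

Let $M=\ke_P$ and $\beta_P\in B^+(M)$. By \eqref{model} and Lemma \ref{general}, the sheaf $\ke(M)$ on the multiple line has a deformation over $\C[[t]]$ with defect $\beta_P$ and with mild geometric generic fibre. Take its completed stalk $\bM_P$ at $0$. Glue the $\bM_P$, for the singular points $P$ of $\ke$, into a family on the original curve by Proposition \ref{glue}.

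Every closed point of the generic fibre specializes to some $P$. By Weierstrass preparation, the points specializing to $P$ correspond to the maximal ideals of $O[[t]][1/t]$, with the same completed local rings. So mildness at these points depends only on the completed stalk of the family at $P$. Hence $\ke$ is a limit of mild sheaves $\ke'$ with $d(\ke')=d(\ke)+\sum_P\beta_P$. If $\ke$ is torsion free we may take $\ke'$ torsion free, and part 2 follows from Proposition \ref{elem}.

In any family with constant generic type and local defects $\beta_P$, the sheaf $\Gamma_i$ of the generic fibre, for $i\in J$, has length $\sum_Pe_i(\ke_P,\beta_P)$. All terms of this sum are nonnegative. The lengths vanish for a quasi locally free sheaf, and a mild sheaf for which they vanish is quasi locally free. This proves part 1.
\end{proof}

\subsection{Special cases}

\begin{corollary}
1. Suppose $m_i>0$ for all $i<n$. Then $\ke$ is a limit of sheaves of the same generic type with degrees $d$ if and only if it has a compatible filtration $(\kf_i)$ with $\Deg\kf_i=d_i$ for all $i$.

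2. A generically locally free sheaf $\ke$ of positive rank is a limit of vector bundles on $C_n$ if and only if $n$ divides $\sum_{i<n}i\,e_i(\ke_P)$ for every $P$.
\end{corollary}

\begin{proof}
In case 1 every defect is admissible. In case 2, Proposition \ref{free} and Lemma \ref{syzygy} show that every admissible vector belongs to $\Delta(\ke_P)$. The equations $e_i(\ke_P,\beta)=0$, $i<n$, have the unique rational solution
\[\beta_i=\sum_{j<n}\Big(\min(i,j)-\frac{ij}n\Big)e_j(\ke_P).\]
It is nonnegative, and it is integral exactly under the stated condition.
\end{proof}

\begin{example}\label{ex}
Let $n=3$. The modules $M=(x,z)\oplus A_1$ and $N=N_{3,1,2}$ both have generic type $(1,0,1)$ and $(e_1,e_2,e_3)=(0,1,0)$. The equation of Theorem B is $1+\beta_1-2\beta_2=0$. We have $B(M)=\{(0,0),(0,1),(1,1)\}$, so the singularity $M$ can be removed without changing the generic type. On the other hand $N/zN$ is torsion free, so $\beta_1=0$ on $B(N)$, and the singularity $N$ cannot be removed in this way.
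\end{example}

\section{Deformations of modules with change of type}\label{sectype}

We say that $M$ \emph{deforms to quasi free modules of type $m'$} if it has a deformation $\bM$ such that each $\Gamma_i(\bM[1/t])$ is locally free of rank $m'_i$ over $O[[t]][1/t]$. We now prove Theorem C.

Recall that $m_i=\rho_{i-1}-2\rho_i+\rho_{i+1}\ge0$. Therefore, if $\rho\le\rho'$,
\begin{equation}\label{tight}
m'_i=0\ \text{ and }\ \rho_i=\rho'_i\quad\Longrightarrow\quad m_i=0\ \text{ and }\ \rho_{i\pm1}=\rho'_{i\pm1}.
\end{equation}

\subsection{The conditions are necessary}

Let $F$ be the limit filtration of such a deformation. Then $F_i$ has rank $\rho'_i$ and contains $z^iM$, which gives (i). The filtration $(F_i\cap z^iV)$ is compatible; let $\beta$ be its defect. For $i$ as in (ii), it agrees with $F$ at $i-1$, $i$ and $i+1$, by \eqref{tight}. Lemmas \ref{index} and \ref{necessary} then give $e_i(M,\beta)=0$.

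\subsection{The conditions are sufficient}

Call a matrix $Z\in\operatorname{Mat}_R(\C[x])$ \emph{good} if it is conjugate over $\C[x,x^{-1}]$ to a constant nilpotent matrix. Every torsion free module is $O^R$ with $z$ acting by a good matrix: intersect it with the $\C[x,x^{-1}]$-span of a Jordan basis. Let $\mathcal Z_D$ be the constructible set of polynomial matrices of degree at most $D$ whose value at every point of $\C$ is nilpotent of Jordan type $m'$. An arc through $Z$ with generic point in $\mathcal Z_D$ gives the required deformation, so it remains to prove the following.

\begin{proposition}
If $Z$ is good and the associated module $M$ satisfies (i) and (ii), then $Z\in\overline{\mathcal Z_D}$ for all large $D$.
\end{proposition}

\begin{proof}
We use induction on $\sum_i(\rho'_i-\rho_i)$.

Suppose first that $m=m'$. For large $D$, the matrix $Z$ defines a map $\ko^R\to\ko(D)^R$ on $\P^1$. This is a torsion free sheaf on $n$ times the zero section of $\ko(D)$, quasi locally free outside $0$ and $\infty$. The vector $\beta$ of (ii) is admissible. Apply Theorem \ref{local} at $0$, take the trivial deformation at $\infty$, and glue by Proposition \ref{glue}. As in the proof of Theorem B, we can arrange that the generic fibre is quasi locally free outside $\infty$. The underlying bundle on $\P^1$ stays trivial, so we obtain an arc through $Z$ with generic point in $\mathcal Z_D$.

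Now suppose $m\ne m'$, and choose a Jordan basis over $\C[x,x^{-1}]$. Condition (i) is the dominance order on partitions, which is generated by moving one box. So there are two distinct chains
\[u,\dots,z^{a-1}u\qquad\text{and}\qquad v,\dots,z^{b-1}v=w,\qquad 1\le b\le a<n,\]
such that replacing the lengths $(a,b)$ by $(a+1,b-1)$ gives a type $\tilde m$ that still satisfies (i). We have $\tilde\rho_i=\rho_i+1$ for $b\le i\le a$, and $\tilde\rho_i=\rho_i$ otherwise.

Let $F$ be a filtration as in (ii), and put $\delta_i=\deg F_i$. For a large integer $k$ put
\[\nu_i=\delta_i-\delta_{b-1}+k(i-b+1)\quad(b-1\le i\le a+1),\qquad \nu=\nu_{a+1}.\]
Let $\pi$ send $z^{a-1}u$ to $w$ and the other basis vectors to $0$. For $s\in\C$ put $Z_s=Z+sx^\nu\pi$, which is a polynomial matrix when $k$ is large. For $s\ne0$ it is good, of type $\tilde m$. A Jordan basis is obtained by replacing our two chains by the chain $u,\dots,z^{a-1}u,sx^\nu w$ and, if $b>1$, the chain of length $b-1$ generated by $v-s^{-1}x^{-\nu}z^{a-b+1}u$.

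Put $\tilde F_i=F_i\oplus Ox^{\nu_i}w$ for $b\le i\le a$, and $\tilde F_i=F_i$ otherwise. For large $k$ this is a filtration of $M$, and $x^\nu\pi(M)\subset\tilde F_a$. Also $\pi(\tilde F_a)=0$ and $zw=0$. Hence $\tilde F$ is a compatible filtration for $Z_s$. Its degrees with respect to the new Jordan basis are
\[\tilde\delta_i=\begin{cases}\delta_i+\nu&\text{if } i\le b-1,\\ \delta_i+\nu-\nu_i&\text{if } b-1\le i\le a+1,\\ \delta_i&\text{if } i\ge a+1.\end{cases}\]

We check (ii) for $\tilde F$. By \eqref{ybeta}, we must show that the second difference of $\tilde\delta$ vanishes at every $i$ with $0<i<n$, $m'_i=0$ and $\tilde\rho_i=\rho'_i$. By \eqref{tight} we have $\tilde m_i=0$, so $i\ne b-1,a+1$. If $b\le i\le a$, the second difference vanishes because $\tilde\delta$ is affine on $[b-1,a+1]$. Otherwise $\rho_i=\rho'_i$, and the second difference equals that of $\delta$, which vanishes by (ii) for $F$.

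By induction, each $Z_s$ with $s\ne0$ lies in some $\overline{\mathcal Z_D}$. Since $\C$ is uncountable, one value of $D$ works for infinitely many $s$. It then works for all $s$, and in particular for $s=0$.
\end{proof}

\end{document}
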